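\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\real}{\mathbb R}
\newcommand{\sG}{\mathscr G}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\par\smallskip}
\newcommand{\ppart}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\title{Optimal packings of Hamilton cycles in random geometric graphs on cubes and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ uniform random points in the $d$-dimensional unit cube or flat torus, for any fixed $d\ge2$, and insert the edges between them from shortest to longest in a fixed $\ell_p$ norm. We prove that a.a.s.\ every graph in this process has $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles, where $\delta$ is its minimum degree, and a further disjoint perfect matching if $\delta$ is odd and $n$ is even. P\'erez-Gim\'enez and Wormald proved this for bounded $\delta$ in the square. Our result answers a question of Krivelevich and M\"uller in every dimension, with or without a boundary. On the torus, once the degrees are much larger than $\log n$, the cycles use all but a vanishing fraction of the edges.
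\end{abstract}

\section{Introduction}

A graph of minimum degree $\delta$ has at most $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles. The binomial random graph attains this bound \emph{asymptotically almost surely} (a.a.s.), that is, with probability $1-o(1)$ as $n\to\infty$. Bollob\'as and Frieze~\cite{BF} showed this for bounded $\delta$, and the whole range of densities was completed in~\cite{KKO,KS,KO2}.

For the random geometric graph, Penrose~\cite{Pe} proved that for fixed $k$ the hitting radii of $k$-connectivity and of minimum degree $k$ a.a.s.\ agree. D\'\i az, Mitsche and P\'erez~\cite{DMP} located the sharp threshold for Hamiltonicity, and its hitting radius was found in~\cite{BBKMW,KM,PW}. P\'erez-Gim\'enez and Wormald~\cite{PW} showed, for fixed $k$ in the unit square, that $k$-connectivity a.a.s.\ brings with it $\lfloor k/2\rfloor$ disjoint Hamilton cycles, and a disjoint perfect matching when $k$ is odd. With M\"uller~\cite{MPW} they extended this to cubes of higher dimension, for $p>1$. Krivelevich and M\"uller~\cite[Question~18]{KM} asked whether there are a.a.s.\ $\lfloor\delta/2\rfloor$ disjoint Hamilton cycles for an arbitrary sequence of radii. We prove that there are, for all radii at once, in all dimensions $d\ge2$, and on the torus as well as in the cube.

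Fix $d\ge2$ and $p\in[1,\infty]$. Let $\Omega$ be the cube $[0,1]^d$ or the torus $\real^d/\mathbb Z^d$, with the $\ell_p$ distance. The vertices of $\sG(r)$ are $n$ independent uniform points of $\Omega$, the same for all $r$, and two are adjacent if their distance is at most $r$. Let $r_k$ be the least $r$ for which $\sG(r)$ has minimum degree at least $k$. The distances are almost surely distinct, so $\sG(r_k)$ has minimum degree exactly $k$.

\begin{thm}\label{t:main}
A.a.s.\ the following hold simultaneously for all $1\le k\le n-1$.
\begin{description}
\item{(i)} If $k$ is even, then $\sG(r_k)$ contains $k/2$ edge-disjoint Hamilton cycles.
\item{(ii)} If $k$ is odd and $n$ is even, then $\sG(r_k)$ contains an edge-disjoint family consisting of $(k-1)/2$ Hamilton cycles and a perfect matching.
\end{description}
\end{thm}

No smaller radius can have these properties. For fixed $k$, Theorem~\ref{t:main} and Penrose's theorem give the results of~\cite{PW,MPW}.

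In the square, the boundary keeps $\delta$ well below the typical degree for small $r$, so most edges are never needed. The torus offers no such surplus. When $nr^d/\log n\to\infty$ its graph is nearly regular, and the packing must use almost every edge. We therefore find a $k$-regular spanning subgraph and decompose it exactly.

An \emph{$(m,\gamma)$-chain} in a graph is a partition of the vertices into cyclically ordered \emph{blocks} $V_1,\dots,V_q$, with $q\ge3$ and each of size $m$ or $m+1$, such that each vertex of $V_b$ has at most $\gamma m$ non-neighbours in $V_{b-1}\cup V_b\cup V_{b+1}$.

\begin{lem}\label{l:decomp}
For every $\beta>0$ there are $\gamma>0$ and $k_0$ with the following property. Every $k$-regular graph with $k\ge k_0$ that has an $(m,\gamma)$-chain with $m\ge\beta k$ decomposes into $\lfloor k/2\rfloor$ Hamilton cycles and, if $k$ is odd, a perfect matching.
\end{lem}

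The regular subgraph is hardest to find when $k$ has order $\log n$, since the density of the points then varies by constant factors at scale $r$. We must show that every obstruction to a $k$-factor is a more expensive large deviation than a vertex of degree less than $k$. The next lemma does this for any norm. Let $h(t)=t\log t-t+1$ be the Poisson rate function, and write $t_+=\max(t,0)$.

\begin{lem}\label{l:cost}
Let $B$ be the unit ball of a norm on $\real^d$, $d\ge2$, with volume normalised so that $|B|=1$. Let $0<\theta<1$, and let $0\le a\le\rho$ be bounded measurable functions, with $a$ of bounded support. Put
\[
u=1_B*a,\qquad \psi=\min(u/\theta,1),\qquad \tau=\int a .
\]
If $\tau\ge\theta$, and $u\le\theta$ wherever $a>0$, then
\[
\int h(\rho)+\frac1c\Big(\int\psi\rho-\tau\Big)_+\ \ge\ h(\theta)+c\tau .
\]
Here $c>0$ depends only on $d$ and on a compact subinterval of $(0,1)$ containing $\theta$.
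\end{lem}

Section~\ref{s:aas} establishes the properties of the random points that we need. Lemmas~\ref{l:decomp} and~\ref{l:cost} are proved in Sections~\ref{s:decomp} and~\ref{s:cost}, and Section~\ref{s:build} assembles the packing.

\section{Properties that hold asymptotically almost surely}\label{s:aas}

Positive constants $c,C$ may change from line to line, and $|\cdot|$ denotes cardinality or volume. Let $D=D(r)$ be $n$ times the volume of a ball $B(x,r)$, measured in the torus if $\Omega$ is the torus and in $\real^d$ otherwise. An event determined by the points in a set of volume at most $1/2$ is at most $C$ times as likely as it is for a Poisson process of intensity $n$. We use this without further comment.

To \emph{unfold} a small set lying near $j$ facets of the cube is to take the union of its $2^j$ images under reflection in those facets. Folding back does not increase distances. On the torus, $j$ is always $0$.

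Let $Z\subset\real^d$ be compact, with $\ell_\infty$-diameter $sr$. Choose $x,x'\in Z$ minimising and maximising a coordinate that realises this diameter, and $y\in Z$ maximising another coordinate. Then $Z$ lies in a slab bounded by $x$ and $x'$. The \emph{moat} of $Z$ consists of the two open half-balls of radius $r$ at $x$ and $x'$ pointing away from the slab, and the part of $B(y,r)$ inside the slab and strictly above $y$. For $Z\subset\Omega$ near $j$ facets, we unfold, take the moat and fold it back. The moat is disjoint from $Z$, lies within distance $r$ of $Z$, and has volume at least
\begin{equation}\label{e:moat}
2^{-j}\big(1+c\min(s,1)\big)D/n .
\end{equation}

We start with a lower bound on $r_k$. Define
\[
\Lambda_k(r)=\max_j\ n(r/D)^j\,\pr\big(\Po(2^{-j}D)<k\big),\qquad \omega_k=k^2\log\log n,
\]
where $0\le j\le d-1$ in the cube. This function is continuous and decreasing in $r$. For $k\le n^{1/10}$, let $r_k^-$ solve $\Lambda_k(r)=\omega_k$.

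\begin{lem}\label{l:lower}
A.a.s.\ $r_k>r_k^-$ for all $k\le n^{1/10}$.
\end{lem}
\begin{proof}
Put $r=r_k^-$, so that $\frac12\log n\le D=O(k+\log n)$, and let $j$ attain the maximum. Couple the points with a Poisson process of intensity $n-n^{2/3}$, so that a.a.s.\ they arise from it by adding at most $2n^{2/3}$ uniform points.

Along a face of codimension $j$, place $cr^{j-d}$ boxes at mutual distance at least $3r$, with sides $r/(2d)$ along the face and $r/D$ across it. A ball centred in a box meets $\Omega$ in volume at most $(2^{-j}D+C)/n$. So the expected number of Poisson points of degree less than $k$ in a box is at least $cr^{d-j}\omega_k$. A box spans a clique, and hence holds at most $k$ such points. By independence, some box holds one with probability at least $1-e^{-c\omega_k/k}$. The added points change its degree with probability $O(Dn^{-1/3})$. These failure probabilities sum to $o(1)$.
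\end{proof}

Define $r_*$ by $D(r_*)=\max_j2^j(1-j/d)\log n$. Then $r_k^-\ge(1-o(1))r_*$ for $k=O(\log n)$. If $k$ and $D=D(r_k)$ both have order $\log n$, then Lemma~\ref{l:lower} and Stirling's formula give, for $j<d$,
\begin{equation}\label{e:theta}
\theta_j:=2^jk/D<1\qquad\text{and}\qquad 2^{-j}D\,h(\theta_j)\ge(1-j/d-o(1))\log n .
\end{equation}
In particular, $\theta_j$ is then bounded away from $0$ and $1$, and $r_k\ge(1+c)r_*$.

We often tessellate $\Omega$ into equal cubical \emph{cells} of side $\Theta(r)$, and use the following version of the tree traversal in~\cite{DMP,PW}. Call two cells \emph{joined} if all their points are within distance $r$. Suppose that some cells, each with at least $M$ vertices, are connected under this relation, and that every other vertex under consideration lies in a cell joined to one of them. Walk around a spanning tree in which these other cells are leaves, sharing the vertices of each cell equally among its visits. This produces the $\lfloor cM\rfloor$th power of a Hamilton cycle, that is, a cyclic order in which vertices at most $\lfloor cM\rfloor$ places apart are adjacent.

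Cells of side $1/\lceil4d/r\rceil$ are called \emph{standard}. By Chernoff's bound there is a constant $A_0$ such that a.a.s.\ every standard cell has $\Theta(D)$ vertices whenever $D\ge A_0\log n$. Thus
\begin{equation}\label{e:power}
\sG(r)\text{ contains the $\lfloor cD\rfloor$th power of a Hamilton cycle whenever }D\ge A_0\log n .
\end{equation}
Chernoff's bound also gives $D(r_k)=\Theta(k)$ for all $k$ of order at least $\log n$. For smaller radii we use the following lemma, whose first part is in the spirit of the structural results of~\cite{BBKMW,PW}.

\begin{lem}\label{l:structure}
For every small $\eps>0$ there are $\eta,\beta>0$ such that a.a.s.\ the following hold.
\begin{enumerate}
\item There are sets of vertices, called \emph{clusters}, such that the vertices outside them span the $\lceil\beta\log n\rceil$th power of a Hamilton cycle in $\sG((1-\eta)r_*)$. Each cluster has diameter at most $\eps r_*$, is at distance at least $10r_*$ from the others, and is within $10r_*$ of at most $d-1$ facets.
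\item $\sG((1+\eps)r_*)$ contains the $\lceil\beta\log n\rceil$th power of a Hamilton cycle.
\end{enumerate}
\end{lem}
\begin{proof}
Take $L$ large, then $\eta$ small, then $\beta'$ small. Use cells of diameter just below $\eta r_*$. Call a cell \emph{sparse} if it has fewer than $\beta'\log n$ vertices, and put $V_*=D(r_*)/n$. A.a.s.\ the following holds for every $x\in\Omega$.
\begin{quote}
$(*)$ If exactly $j$ facets are within $2Lr_*$ of $x$, then the sparse cells within $Lr_*$ of $x$ have volume at most $(1+\eta)2^{-j}V_*$, and there are none if $j=d$.
\end{quote}
Indeed, for $j<d$ there are $O(n^{1-j/d})$ candidate sets of cells. Each consists of sparse cells with probability at most $n^{-(1+\eta/2)(1-j/d)}$. For $j=d$ only $O(1)$ cells are involved.

Put $r'=(1-3\eta)r_*$. Let $Y$ be the union of the closed non-sparse cells, divided into \emph{components} by linking points at distance at most $r'$. A nonempty compact set $Z$ is \emph{isolated} if no point of $Y\setminus Z$ is within $r'$ of it. Its moat of radius $r'$ is then covered by sparse cells. By~\eqref{e:moat} and $(*)$, an isolated set of diameter at most $Lr_*/2$ has diameter $O(\eta r_*)$ and is not near a corner.

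Call a component \emph{large} if its diameter exceeds $Lr_*/10$. Call a point \emph{bad} if it is farther than $r'$ from every large component. A bad point together with the components within $r'$ of it is isolated, and a union of isolated sets is isolated. Hence any two bad points are at distance $O(\eta r_*)$ or more than $Lr_*/5$. The resulting groups of bad vertices are the clusters.

It follows that every point is within $2r_*$ of a large component. Suppose there were more than one. Since $\Omega$ is connected, some $x$ would be within $2r_*$ of two of them. Consider the shells $\{y\in\Omega:|\,\|y-x\|_\infty-t\,|\le r_*\}$, where $t\le Lr_*/(20d)$ is a positive multiple of $10r_*$. Each meets both components, and is connected because $d\ge2$. So each has a point at distance exactly $r'/2$ from the first component. The open ball of radius $r'/2$ about that point misses $Y$. For large $L$ these balls contradict $(*)$.

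There is thus one large component, and walking around it proves part~1. For part~2, repeat the argument with $r'=(1+\eps/2)r_*$. Now \eqref{e:moat} and $(*)$ exclude bad points altogether.
\end{proof}

\begin{lem}\label{l:clusters}
If $\eps$ and then $a_0>0$ are small enough, the following holds a.a.s.\ for all $k\le a_0\log n$ and all clusters $J$ with $|J|>k/10$. In $\sG(r_k)$, every nonempty $T\subseteq J$ has at least $k$ neighbours outside $T$, and at most one vertex of $J$ has degree $k$.
\end{lem}
\begin{proof}
Work at $r=r_k^-$, where $(1-o(1))r_*\le r<r_k\le2r_*$ by the preceding lemmas. We use
\begin{equation}\label{e:tilt}
\pr(\Po(\lambda+x)\le b)\le e^{-x/2}\,\pr(\Po(\lambda)\le b)\qquad(x\ge0,\ b\le\lambda/2).
\end{equation}
Unfold $T\subseteq J$ in the $j\le d-1$ facets within $2r$ of $J$. Mark the at most three vertices that define its moat $M$, adding one if necessary so that at least two are marked when $|T|\ge2$. Let $i$ be the number of marks. They determine $M$ and the parameter $s=O(1)$ in~\eqref{e:moat}, up to $O(1)$ choices.

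Let $R\supseteq J$ be the ball of radius $2\eps r$ in $\Omega$ about a marked vertex. Then $|R\setminus M|=O(\eps sr^d)$. This is clear if $s\ge\eps$, and otherwise $R\setminus M$ lies in the slab. Condition on the marks and apply Markov's inequality to the exponential of the number of points in $R$. By \eqref{e:moat} and~\eqref{e:tilt}, for $b\le k$ the probability that $M$ holds at most $b$ points and $R$ holds at least $t$ unmarked points is at most
\[
Ce^{-t+O(\eps b)}e^{-cDs}\,\pr(\Po(2^{-j}D)\le b).
\]
The positions of the marks with parameter at most $s$ have measure $O((sr)^{j+d(i-1)})$. So the expected number of these marked configurations is at most
\begin{equation}\label{e:first}
Ce^{-t+O(\eps b)}D^{-(d-1)(i-1)}\,n(r/D)^j\,\pr(\Po(2^{-j}D)\le b).
\end{equation}

For $k\ge(\log\log n)^2$, take $b=k$ and $t=k/10-3$. Then~\eqref{e:first} is $O(D\omega_ke^{-k/20})$, which sums to $o(1)$. So every nonempty $T\subseteq J$ has more than $k$ outside neighbours, and both assertions follow.

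For smaller $k$, take $b=k-1$, $t=0$ and $i\ge2$. Then~\eqref{e:first} is $O(\omega_k/D)$, which again sums to $o(1)$. This gives the first assertion, as singletons satisfy it at $r_k$ by definition.

For the second, let $T=\{x,y\}$. Let $\lambda_1\ge2^{-j}D$ and $\lambda_2$ be $n$ times the volumes in $\Omega$ of $B(x,r)$ and $B(y,r)\setminus B(x,r)$. If both degrees are at most $k$, each region holds fewer than $k$ other points. We have $\lambda_1+\lambda_2\ge2^{-j}D(1+cs)$ and $\pr(\Po(\lambda_2)\le k)\le e^{1-\lambda_2/(2k)}$. By~\eqref{e:tilt}, the probability is at most $Ce^{-cDs/k}\pr(\Po(2^{-j}D)<k)$. The expected number of such pairs is therefore $O(k^{2d}\omega_k/D)$, which sums to $o(1)$.
\end{proof}

We turn to larger $k$, beginning with a deterministic fact about the corners of the cube.

\begin{lem}\label{l:flat}
Let $\Omega$ be the cube, let $\eta,\xi,c_0>0$ and $r\le(1-\eta)\diam\Omega$, and put $V=|B(0,r)\cap\Omega|$.
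\begin{enumerate}
\item If $x$ is at distance at least $\xi r$ from every corner, then $|B(x,r)\cap\Omega|\ge(1+c)V$, where $c=c(\eta,\xi)$.
\item There is $\eps=\eps(\eta,c_0)>0$ with the following property. Let $a:\Omega\to[0,1]$ have $\tau=\int a\ge c_0V$, and let $u(y)=\int_{B(y,r)}a$ be at most $(1+\eps)V$ wherever $a>0$. Then $\int_\Omega\min(u,V)\ge(1+\eps)V\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
The volume in part~1 is nondecreasing in each coordinate of $x\in[0,1/2]^d$, so we may take $x=(\xi r/d,0,\dots,0)$. It then exceeds $V$ by $\int_0^{\xi r/d}(f(s)-f(1-s))\,ds$, where $f(s)=|\{y\in[0,1]^{d-1}:\|(s,y)\|_p\le r\}|$. This integral is proportional to $r^d$ for small $r$, and is positive and continuous for $0<r<\diam\Omega$. Part~1 follows.

Let $2^dw(x,y)$ count the points $(\pm y_1,\dots,\pm y_d)$ within distance $r$ of $x$ in $(\real/2\mathbb Z)^d$. Then $w$ is symmetric and $\int_\Omega w(x,y)\,dy=V$. Also $2^{-d}\le w\le1$ when $\|x-y\|_p\le r$, and $w=0$ otherwise. So $u_0(y)=\int w(x,y)a(x)\,dx$ satisfies $u_0\le\min(u,V)$ and $\int u_0=V\tau$. Small neighbourhoods of the corners carry at most half of $\tau$, so part~1 gives $\int(u-u_0)\ge cV\tau$.

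Take $c_1$ small. If $u_0(y)>(1-c_1)V$, then $a>0$ somewhere within $O(c_1^{1/d}r)$ of $y$. Hence
\[
u(y)-u_0(y)\le\big(\eps+O(c_1^{1/d})\big)V\le cu_0(y)/2 .
\]
The other points $y$ therefore contribute at least $cV\tau/2$ to $\int(u-u_0)$. At those points $\min(u,V)-u_0\ge2^{-d}c_1(u-u_0)$, since $u\le2^dV$. This proves part~2.
\end{proof}

For a set $T$ of vertices write $t(y)=|T\cap B(y,r_k)|$. We call $T$ an \emph{$\eps$-obstruction} if
\[
|T|\ge(1-\eps)k,\qquad t(x)\le(1+\eps)k\ \ (x\in T),\qquad \sum_y\min(k,t(y))\le(1+\eps)k|T|,
\]
where the sum is over all vertices. Given constants $A,\eta>0$, we call $k$ \emph{late} if $D(r_k)\ge A\log n$ on the torus, or if $r_k\ge(1-\eta)\diam\Omega$ in the cube.

\begin{lem}\label{l:obstruction}
For all $a_0,A,\eta>0$ there is $\eps>0$ such that, for every constant $L$, a.a.s.\ the following hold for all $k\ge a_0\log n$ that are not late.
\begin{enumerate}
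\item There is no $\eps$-obstruction of diameter at most $Lr_k$.
\item No clique of $\sG(r_k)$ has more than $k/L$ vertices of degree $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $r=r_k$, and use cells of side about $\xi r$ for a small constant $\xi$. Let $\rho$ be the function whose value on a cell is its number of vertices divided by the expected number. Define $a$ in the same way, counting only the vertices of a supposed obstruction $T$.

\step{Case 1: $\Omega$ is the cube, and $D/\log n$ exceeds a large constant.}
Then a.a.s.\ $|\rho-1|\le\xi$ everywhere. A vertex in a corner cell shows that $k\le(1+O(\xi))nV$, and we also have $k\ge cnV$. Note that $\min(k,t)/k$ decreases with $k$. Thus $a/(1+\xi)$ has integral $\tau\ge cV$, its function $u$ is at most $(1+\eps+O(\xi))V$ where $a>0$, and
\[
\int\min(u,V)\le(1+\eps+O(\xi))V\tau .
\]
This contradicts Lemma~\ref{l:flat} when $\eps$ and $\xi$ are small.

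For part~2, choose $\xi'$ small in terms of $L$, and then $\xi$ smaller still. (The constant separating Cases 1 and 2 may differ for the two parts.) By Lemma~\ref{l:flat}, all vertices of degree $k$ lie within $\xi'r$ of the corners, where there are at most $k/L$ vertices.

\step{Case 2: $D=O(\log n)$.}
We have $\pr(\Po(\lambda)=x)\le e^{-\lambda h(x/\lambda)}$, and a.a.s.\ no cell holds $\log^2n$ points. By a union bound, a.a.s.\ every union $W$ of cells that has diameter $O(r)$ and is within $O(r)$ of $j$ facets satisfies
\[
n\int_Wh(\rho)\le(1-j/d+o(1))\log n .
\]
For $j=d$ this gives $\rho=1+o(1)$ near the corners, and the argument of Case~1 applies there.

Otherwise, let $W$ consist of the cells within $r$ of $T$, or of the clique. Unfold $W$, $\rho$ and $a$ in the $j<d$ facets within $2r$ of that set, and put $\rho=1$ outside the unfolded $W$. Rescale so that the ball of radius $r'=r-2\diam(\text{cell})$ becomes the unit ball and has volume~$1$. By~\eqref{e:theta},
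\begin{equation}\label{e:budget}
\int h(\rho)\le h(\theta_j)+O(\xi).
\end{equation}
Let $D'=D(r')$. In the notation of Lemma~\ref{l:cost} we have $\tau=2^j|T|/D'$. Also $u\le2^jt(y)/D'$ on the cell of a vertex $y$ and on its images. Put
\[
\theta=\min\big(\tau,(1+\eps)2^jk/D'\big)=\theta_j+O(\eps+\xi).
\]
The definition of an obstruction gives $u\le\theta$ where $a>0$, and $\int\psi\rho\le(1+3\eps)\tau$. For small $\eps$ and $\xi$, Lemma~\ref{l:cost} contradicts~\eqref{e:budget}.

For part~2, suppose that two vertices of degree $k$ in the clique are at distance at least $\xi'r$. Let $\phi$ be the average of the indicators of their rescaled balls $B_1,B_2$, and put $\theta=2^j(k+1)/D'$. Then $\int\phi\rho\le\theta$. Since $h(\rho)\ge1-\theta^\phi+\phi\rho\log\theta$, we get
\[
\int h(\rho)\ge h(\theta)+\tfrac12(1-\sqrt\theta)^2\,|B_1\triangle B_2| .
\]
This contradicts~\eqref{e:budget} if $\xi$ is small in terms of $\xi'$. So the vertices of degree $k$ in the clique lie in a ball of radius $\xi'r$. For small $\xi'$, Chernoff's bound shows that a.a.s.\ no such ball holds $k/L$ points.
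\end{proof}

For late $k$ the graph is nearly regular. We need to know that the small surplus of degree is spread over many vertices.

\begin{lem}\label{l:excess}
If $A$ is large and $\eta$ is small, then a.a.s.\ for every late $k<n-1$ the function $f(v)=\deg(v)-k$ on $\sG(r_k)$ satisfies one of the following:
\begin{description}
\item{(a)} $\sum_{v\in Q}f(v)\ge20d\,(\max f)^2>0$ for every standard cell $Q$;
\item{(b)} $\sum_vf(v)>15(n-1-k)^2$.
\end{description}
\end{lem}
\begin{proof}
In the cube, $(n-1-k)/n$ is as small as we like if $\eta$ is small. The $(2^{-d}+o(1))n$ vertices in $[1/4,3/4]^d$ have $f=n-1-k$, so (b) holds.

On the torus, Chernoff's bound gives $(\max f)^2=O(D\log n)$, with a constant independent of $A$. Fix a small $\xi>0$, and then a much smaller $\alpha>0$.

\step{Case 1: $A\log n\le D\le n^\alpha$.}
By Lemma~\ref{l:lower}, $\pr(\Po(D)<k)\le n^{-1+2\alpha+o(1)}$. For large $A$, Stirling's formula then gives
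\[
k\le D+1-\sqrt{2(1-4\alpha)D\log n}.
\]
Put $t=\sqrt{2(1-5\alpha)D\log n}$. The balls about two points at distance between $\xi r$ and $2r$ have symmetric difference of volume at least $c\xi D/n$. By the lower tail bound for sums of independent nonnegative variables, their degrees sum to at most $2D-2t$ with probability at most
\[
\exp\Big(-\frac{t^2}{2D(1-c\xi)}\Big)\le n^{-1-3\alpha}.
\]
Take a union bound over pairs and over integer values of $D$, and use monotonicity in $r$. A.a.s.\ the vertices of $Q$ of degree at most $D-t-2$ then form a set of diameter at most $\xi r$. Such a set contains at most half of the vertices of $Q$. So $\sum_Qf\ge cD\sqrt{D\log n}$, and (a) holds for large $A$.

\step{Case 2: $n^\alpha\le D\le n-n^\alpha$.}
Let $B'$ be the smaller of a ball and its complement. Put $\nu=|B'|=O(|Q|)$ and $Z_\eps=\{z:|B'\triangle(B'+z)|\le\eps\nu\}$. Since $\int|B'\cap(B'+z)|\,dz=\nu^2$, we have $|Z_{1/2}|\le4\nu/3<1$. Also $Z_\eps+Z_{\eps'}\subseteq Z_{\eps+\eps'}$. Kneser's inequality~\cite{Kn} states that $|Y+Z|\ge\min(1,|Y|+|Z|)$ for nonempty compact subsets of the torus. It follows that $|Z_\eps|=O(\eps\nu)$ for small $\eps$.

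Take $\eps=n^{-\alpha/2}$ and a large constant $L$. Let $x_1,\dots,x_L$ be vertices conditioned to lie in $Q$. Reveal them in turn. With $x_i$, reveal the numbers of the other $n-L$ points in the atoms of the partition generated by $B(x_1,r),\dots,B(x_i,r)$. Outside an event of superpolynomially small probability, each atom of volume at least $\eps\nu$ holds at least half its expected number.

Unless $B(x_i,r)$ splits an earlier atom into two parts of volume at least $\eps\nu$, it differs in volume at most $2^L\eps\nu$ from one of $O(1)$ unions of atoms. By the bound on $|Z_\eps|$, this has probability $O(\eps)$. If it does split an atom, then the degree of $x_i$ has a conditionally independent binomial summand of variance at least $\eps\nu n/4$. So at each step, $\deg x_i$ is within $2\log^2n$ of $\deg x_1$ with conditional probability at most $n^{-\alpha/5}$. For large $L$, this happens at every step with probability at most $n^{-5}$.

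Apply Markov's inequality to the number of such $L$-tuples. A.a.s., for all cells and all integer values of $D$, no interval of length $2\log^2n$ contains the degrees of half the vertices of $Q$. Between consecutive integer values of $D$, a.a.s.\ no degree changes by more than $\log n$. Thus $\sum_Qf\ge cD\log^2n$, which gives (a).

\step{Case 3: $\mu:=n-D\le n^\alpha$.}
Here a.a.s.\ $n-1-k\le n^{2\alpha}$. When $\mu$ is a positive multiple of $1/4$, count the vertices with at least $\mu+1$ non-neighbours, and also those with at most $\mu$. Each count has mean at least $cn$, and has variance $O(n^{1+2\alpha})$ by the Efron--Stein inequality. So a.a.s.\ all these counts are at least $cn/2$.

Let $\mu_1\le\mu<\mu_2$ be consecutive multiples of $1/4$. By monotonicity $n-1-k\ge\mu_1+1>\mu_2$; for $\mu_1=0$ this is the assumption $k<n-1$. At least $cn/2$ vertices have at most $\mu_2$ non-neighbours, and hence have $f\ge1$. This gives (b).
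\end{proof}

\section{Decomposing regular graphs with a chain}\label{s:decomp}

A \emph{linear forest} is a graph whose components are paths, possibly single vertices. Its \emph{ends} are its vertices of degree~$1$. The next lemma closes a linear forest into a Hamilton cycle.

\begin{lem}\label{l:close}
Let the vertices of degree less than $2$ in a linear forest $L$ be partitioned into sets $X_1,\dots,X_q$ of size at least $100$. Let $A_b$ be a graph on $X_b$, edge-disjoint from $L$. Suppose that
\begin{description}
\item{(i)} the number of ends in $X_b$ is even and at most $|X_b|/10$;
\item{(ii)} for each $b<q$, some path of $L$ has one end in $X_b$ and one in $X_{b+1}$;
\item{(iii)} every vertex of $A_b$ has at most $|X_b|/20$ non-neighbours in $A_b$.
\end{description}
Then $L$ extends to a cycle through all its vertices by adding edges of the graphs $A_b$.
\end{lem}
\begin{proof}
In each $X_b$, pair up the ends, and join the pairs through distinct common neighbours that are isolated in $L$. Cover the remaining isolated vertices by a cycle, using Dirac's theorem. So $L$ extends to a $2$-factor. Choose such an extension with the fewest cycles.

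It has at least $0.95|X_b|$ new edges in $X_b$, which we orient arbitrarily. Call two of them, $xy$ and $x'y'$, \emph{compatible} if they are disjoint and $xx',yy'$ are unused edges of $A_b$. Each new edge is incompatible with at most $|X_b|/5+12$ others, so the compatibility graph is connected. Compatible edges lie on the same cycle, since otherwise replacing them by $xx',yy'$ would merge two cycles. Hence $X_b$ lies on one cycle, and by (ii) it is the same cycle for all $b$. Every cycle contains a new edge, so there is no other.
\end{proof}

We use a theorem of K\"uhn and Osthus~\cite[Theorem~1.1]{KO}: \emph{for every $\eps>0$ and all large $m$, every oriented graph on $m$ vertices whose in- and outdegrees all equal some $t\ge(3/8+\eps)m$ decomposes into directed Hamilton cycles.} Replacing edges by fictitious ones, as in Step~4 below, is also an idea from~\cite{KO}. The construction of linear forests from matchings between random vertex classes follows Ferber, Fox and Jain~\cite{FFJ}; see~\cite{LMSS} for a related use in powers of cycles.

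\begin{proof}[Proof of Lemma~\ref{l:decomp}]
Take a prime $s$ that is large in terms of $\beta$. In this proof the constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $\gamma\to0$ and $k\to\infty$ with $s$ fixed.

If $k$ is odd, the number of vertices is even. Apply Lemma~\ref{l:close} to a matching with two edges from $V_b$ to $V_{b+1}$ for each $b<q$, and delete alternate edges of the resulting Hamilton cycle. We may therefore assume that $k$ is even.

The points of the affine plane $\mathbb F_s^2$ are called \emph{labels}. A \emph{pattern} consists of a line and a path on the labels, such that the two ends of the path are on the line and its interior is exactly the complement of the line. The affine group is $2$-transitive, so every pair of labels is an edge of equally many patterns.

Create $t_1$ \emph{first colours}, equally many for each pattern, so that each pair of labels is an edge for exactly $\Delta$ of them. We choose $\Delta=(k-m)/s^2+o(k)$, exceeding $(k-m)/s^2$ by at least $2\gamma k+2k^{2/3}$. A pattern has $s^2-s+1$ edges, so $2t_1=k-m+O(k/s)$. Create also $t_2=\lceil k/s\rceil$ \emph{second colours}, and put
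\[
t=k/2-t_1-t_2=m/2+O(k/s).
\]
We build one Hamilton cycle for each colour, and then $t$ more.

\step{Step 1. Setting edges aside}
Choose a \emph{hub} $x_b$ in each $V_b$, and a set $Y_b\subset V_b$ of $t$ common neighbours of $x_{b-1}$ and $x_b$. The edges from $x_{b-1}$ to $Y_b$ are \emph{final}. Let $R_b$ consist of the edges inside $V_b$, other than those from $x_b$ to $Y_b$. The edges that are neither final nor in any $R_b$ form a graph $F_0$. All its degrees, including those of the hubs, are within $\gamma m+O(1)$ of $k-m$.

Label the vertices so that each set $V_b$, $N_{F_0}(v)$ and $N_{R_b}(x_b)$ contains its fair share of every label, up to an error $k^{2/3}$. This is possible by Chernoff's bound and the Lov\'asz local lemma, since each of these sets meets $O(k^2)$ others.

For each $b<q$, remove from $F_0$ the following edges between $V_b$ and $V_{b+1}$. They avoid the hubs and are called \emph{connectors}.
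\begin{itemize}
\item For each first colour, take two edges whose vertices have labels on its line, other than the two end labels of its path. All connectors of one colour are vertex-disjoint.
\item For the second colours, take edges $e_{b,1},\dots,e_{b,2t_2-1}$. These are vertex-disjoint, also for different $b$.
\end{itemize}
Only $O(k)$ connectors meet a block, so they can be chosen greedily with $o(k)$ at each vertex.

\step{Step 2. The first colours}
For any two labels, the bipartite subgraph of $F_0$ between them has degrees between $\Delta-o(k)$ and $\Delta$. For each block and each side, add $o(m)$ dummy vertices to the other side. Join them, with multiple edges allowed, to the vertices of that block and side, so that real vertices have degree $\Delta$ and dummies have degree at most $\Delta$. By K\H onig's theorem the result splits into $\Delta$ matchings. Once the dummies are deleted, each matching misses $o(m)$ of the vertices with these labels in any block, and each vertex is missed $o(k)$ times.

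Give one matching to each colour whose pattern uses this pair of labels. Each colour $i$ is now a linear forest $L_i$. Let $X_{i,b}$ be the set of the $m/s+o(m)$ vertices of $V_b$ whose labels are on its line.

For all $i$ and $b$, raise the degree in $L_i$ of each vertex of $V_b\setminus X_{i,b}$ to $2$. Do this with unused edges of $R_b$ going to isolated vertices of $X_{i,b}$, avoiding the hub and the connectors of colour $i$. A greedy choice succeeds, for the following reasons. Every vertex has at least $|X_{i,b}|/3$ neighbours in $X_{i,b}$ in the graph $R_b$. Each vertex makes $o(k)$ requests in total, and each colour makes $o(m)$ requests in a block. If a block has $\eps km$ requests, where $\eps=o(1)$, then we may also avoid the at most $\sqrt\eps\,m$ vertices that have already received $\sqrt\eps\,k$ edges. So only $o(k)$ edges of $R_b$ are used at each vertex.

Now treat the colours in turn. For $b=1,\dots,q-1$, add one or both of the connectors to $L_i$, so that $V_1\cup\dots\cup V_b$ contains an even number of ends. Then every block does. Call an unused edge of $R_b$ inside $X_{i,b}$ \emph{available} if its two labels differ. Two labels determine their line, and at most $k/(2s^2)$ colours have a given line. So a vertex of $X_{i,b}$ other than the hub lacks only $O(k/s^2)$ available edges. If the hub lies in $X_{i,b}$, it has at least $|X_{i,b}|/4$ available edges, and we raise its degree to $2$ by joining it to isolated vertices. This preserves the parity of the number of ends.

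There are $2m/s^2+o(m)$ ends in each block. Lemma~\ref{l:close}, applied to the available edges on the sets $X_{i,b}\setminus\{x_b\}$, extends $L_i$ to a Hamilton cycle.

A label lies on the lines of $t_1/s$ colours. Hence this step uses $O(k/s)$ edges of $R_b$ at each vertex.

\step{Step 3. The second colours}
Consider the edges of $F_0$ joining equal labels, together with the unused connectors of the first colours. They form a graph of maximum degree at most $2k/s^2$. Colour it greedily with the second colours, so that colour $i$ is a matching, covers at most $m/20$ vertices of each block, and avoids the vertices of all edges $e_{b,2i-2},e_{b,2i-1},e_{b,2i}$. These rules forbid only $O(k/s^2)<t_2$ colours at each edge.

Treat $i=1,\dots,t_2$ in turn. For $b=1,\dots,q-1$, give colour $i$ the edge $e_{b,2i-1}$, and also $e_{b,2i-2}$ if it exists and is unused. If $i<t_2$, give it $e_{b,2i}$ exactly when this makes the number of ends in $U=V_1\cup\dots\cup V_b$ even.

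For $i=t_2$ that number is even automatically. Indeed, the whole graph has an even number of edges leaving $U$, and so does each earlier cycle. Exactly $2t$ final edges leave $U$, and all other edges leaving $U$ have colour $t_2$.

Raise the degrees of the hubs to $2$ as before, and apply Lemma~\ref{l:close} with the unused edges of $R_b$ on $V_b\setminus\{x_b\}$. This is possible because only $O(k/s)$ edges of $R_b$ are ever used at a vertex.

\step{Step 4. The remaining cycles}
What is left is $2t$-regular, and consists of the final edges and part of each $R_b$. In particular, $x_b$ has a set $Y_b'\subset V_b\setminus Y_b$ of exactly $t$ remaining neighbours in its block. Replace each final edge $x_{b-1}y$ by a fictitious edge $x_by$. Each block now carries a simple $2t$-regular graph, with $2t\ge0.9(m+1)$.

By Hall's theorem this graph has a perfect matching between $Y_b$ and $Y_b'$. For each of its edges $yy'$, orient the triangle $x_b\to y\to y'\to x_b$. Give the other edges an Eulerian orientation. The theorem of K\"uhn and Osthus splits the result into $t$ directed Hamilton cycles of $V_b$, each containing exactly one fictitious edge. Restoring the final edges gives $t$ paths from $x_{b-1}$ to $x_b$ that cover $V_b$. Concatenating the $i$th paths of all the blocks gives the $i$th remaining Hamilton cycle.
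\end{proof}

\section{The cost of an obstruction}\label{s:cost}

This section proves Lemma~\ref{l:cost}. Convex geometry handles small $\tau/\theta$. For large $\tau/\theta$ we use an eigenvalue argument in the style of Hoffman's ratio bound.

Write $Kf=1_B*f$, $T=\{a>0\}$, $\ell=\log(1/\theta)$ and $h_\theta=h(\theta)=1-\theta-\theta\ell$. Put
\[
N=\frac\tau\theta\ge1,\qquad E=\int(u-\theta)_+,\qquad v=\int\psi=N-\frac E\theta,\qquad H=\|(\sqrt\rho-1)_+\|_2 .
\]
Let $I=\int h(\rho)+\max(1,\ell)\,(\int\psi\rho-\tau)_+$. We use the standard inequalities $h(t)\ge2(\sqrt t-1)_+^2$ and $h(t)\ge3(t-1)^2/(2t+4)$. The first gives $I\ge2H^2$. Minkowski's inequality gives
\begin{equation}\label{e:mass}
\int_Ya\le\big(\sqrt{|Y|}+H\big)^2\qquad\text{for every measurable }Y.
\end{equation}

We shall give finitely many lower bounds on $I$, each continuous in $(\theta,N,v,H)$ on a closed range. At every point one of them exceeds $h_\theta$, and for large $N$ one of them is at least a constant times $N$. The lemma then follows by compactness.

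\step{Step 1. The size of the neighbourhood}
Let $P$ be a set of $\alpha\ge2$ points at mutual distance more than $1$. Its affine span has dimension $i\le\min(\alpha-1,d)$. If $C$ is a section of $B$ parallel to that span, then $(C-C)/2\subseteq B$, so the sets $x+C/2$ with $x\in P$ are disjoint. Apply the Brunn--Minkowski inequality to $P+C=(P+C/2)+C/2$, and integrate over the sections. This gives $|P+B|\ge((\alpha^{1/i}+1)/2)^i$, which decreases with $i$. Thus
\[
|P+B|\ge2^{-d}\alpha\qquad\text{and}\qquad |P+B|\ge g(\alpha):=\Big(\frac{\alpha^{1/(\alpha-1)}+1}2\Big)^{\alpha-1}.
\]
Put $g(1)=1$, and interpolate $g$ linearly between integers.

Sample $j\to\infty$ points with density $a/\tau$, and join those at distance at most $1$. Uniformly in $y$, the ball $y+B$ holds $ju(y)/\tau+o(j)$ of them. So the maximum degree is at most $j/N+o(j)$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, a graph of maximum degree less than $\Delta$ splits into $\Delta$ independent sets whose sizes differ by at most $1$. We obtain $j/N+o(j)$ such sets $P$, and $\sum_P|P+B|\le jv/N+o(j)$. Hence
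\begin{equation}\label{e:g}
v\ge2^{-d}N\qquad\text{and}\qquad v\ge g(\min(N,13)).
\end{equation}
In particular, $v\ge(N+1)/2$ and $E\le\theta(N-1)/2$ when $N\le2$.

Direct evaluation gives $g(13)>3.8$, and $\alpha\le g(\alpha)^2-0.4g(\alpha)+0.35$ for $\alpha=2,\dots,13$. Consecutive values of $g$ in this range differ by less than $0.37$, so interpolation loses less than $0.05$. Therefore
\begin{equation}\label{e:Nv}
N-1\le(v-1)(v+0.6)\qquad\text{if }N\ge2\text{ and }v\le3.8 .
\end{equation}

\step{Step 2. A bound for small $N$}
For $0<z<1$ let $h_z(t)=zh(t/z)=h(t)-(1-z)-t\log z$, and put
\[
\Sigma_z=\int\big[\psi h_z(\rho)+(1-\psi)h(\rho)\big].
\]
For $z\ge\min(\theta,1/e)$, the definition of $I$ gives
\begin{equation}\label{e:basic}
I\ge(1-z)v+\tau\log z+\Sigma_z .
\end{equation}
The integrand of $\Sigma_\theta$ equals $h_{\theta^\psi}(\rho)+1-\theta^\psi-(1-\theta)\psi$, with $h_1=h$. The first term is at least $2(\sqrt\rho-1)_+^2$. The function $(1-\theta^\psi)/\psi$ is convex, and its tangent at $\psi=1$ shows that the rest is at least $h(\theta)\psi(1-\psi)$. From now on, $h_\theta$ without an argument is the number $h(\theta)$. Since $\int\psi^2\le\|u\|_2^2/\theta^2-2E/\theta$, we obtain
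\[
I\ge h_\theta\big(2N-\|u\|_2^2/\theta^2\big)-\ell E+2H^2 .
\]

Every chord of $B$ has length at most $2$ in the norm, so
\begin{equation}\label{e:overlap}
|B\cap(B+x)|\le(1-\|x\|/2)_+\le\tfrac12+\tfrac12(1-\|x\|)_+ .
\end{equation}
For $x\in T$, the bound $u(x)\le\theta$, inequality~\eqref{e:mass} and $d\ge2$ give
\[
\int a(y)(1-\|x-y\|)_+\,dy\le\int_0^1\min\big(\theta,(t+H)^2\big)\,dt\le\theta\big(1-\tfrac23\sqrt\theta+H\big).
\]
Hence $\|u\|_2^2/\theta^2\le N(N+1)/2-N\sqrt\theta/3+NH/2$, and
\begin{equation}\label{e:small}
I-h_\theta\ge h_\theta\Big(\frac{(N-1)(2-N)}2+\frac{N\sqrt\theta}3\Big)-\ell E+2H^2-\frac{h_\theta NH}2 .
\end{equation}

\step{Step 3. A bound for large $N$}
By Brunn's theorem, each one-dimensional marginal of $1_B$ is symmetric and unimodal. It is therefore a mixture of uniform laws on symmetric intervals. So the Fourier transform of $1_B$ is at least $\min_t(\sin t)/t>-\lambda$, where $\lambda=5/23$. Thus $K+\lambda$ is positive semidefinite.

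Let $\Theta\ge\theta$, $0<\omega\le\Theta/(1+\lambda)$ and $\mu,\eps>0$. For $0\le y\le1$ define
\[
Z_y(t)=\Big(\lambda+\frac{\Theta y}t\Big)\frac{(t-\Theta+\lambda\omega)_+^2}{4\omega}.
\]
This is affine in $y$, and $Z_y(t)/t$ is nondecreasing in $t$.

\medskip\noindent
{\em Claim.} If
\begin{equation}\label{e:cond}
\mu Z_0(t)\le\eps t+h(t)\quad\text{and}\quad \mu Z_1(t)\le\eps t+h_z(t)\qquad\text{for }0<t\le e^\mu,
\end{equation}
then
\begin{equation}\label{e:large}
I\ge(1-z-\mu\Theta)v+(\mu-\eps+\log z)\tau .
\end{equation}

To prove this, let $S=\{u>\theta\}$, which is disjoint from $T$. Put $w=K1_S$ and $\delta=|S|-\int_Tw$, so that $\delta\ge\int_Sw\ge0$. Let $\bar a=\min(a,e^\mu)$ and $\zeta=(\bar a-\Theta+\lambda\omega)_+/(2\omega)$, which vanishes outside $T$. Expanding $\langle\zeta-1_S,(K+\lambda)(\zeta-1_S)\rangle\ge0$ gives
\[
\int_T(2\zeta-\lambda)w\le\langle\zeta,K\zeta\rangle+\lambda\|\zeta\|_2^2+(1+\lambda)\delta .
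\]
By the arithmetic--geometric mean inequality, $\langle\zeta,K\zeta\rangle\le\int_T\zeta^2u/a$. Moreover $u\le\Theta\psi$ on $T$. Multiplying by $\omega$, we find that $\int\bar aw\le\Theta|S|+\int_TZ_\psi(\bar a)$. Since $\tau=\int aw+\theta(v-|S|)$ and $v\ge|S|$,
\[
\tau-\Theta v\le\int_T\big[Z_\psi(\bar a)+(a-e^\mu)_+\big].
\]
Apply~\eqref{e:cond} at $t=\min(\rho,e^\mu)\ge\bar a$. Recall that $Z_\psi(t)/t$ is nondecreasing, and note that $h$ and $h_z$ have slope at least $\mu$ beyond $e^\mu$. This gives $\mu(\tau-\Theta v)\le\eps\tau+\Sigma_z$, and the claim follows from~\eqref{e:basic}.

\step{Step 4. The range $\theta\le1/2$}
Take $\Theta=\max(\theta,0.3)$, $\omega=\Theta/(1+\lambda)$, $\mu=1$ and $\eps=0.31-\Theta/2$. Then
\[
Z_0(t)=\frac{\lambda(t-\omega)_+^2}{4\omega},\qquad Z_1(t)=Z_0(t)+\frac{(1+\lambda)(t-\omega)_+^2}{4t}.
\]
Both are convex in $\Theta$. So to verify~\eqref{e:cond} with $z=1/2$, it suffices to take $\Theta=0.3$ and $\Theta=0.5$. In each of the four inequalities, the right side minus the left side is convex on $[\omega,2]$ and increasing on $[2,e]$. Its minimum on $[\omega,e]$ is as follows.
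\[
\begin{array}{c|cc}
&\text{first inequality}&\text{second inequality}\\\hline
\Theta=0.3&>0.001\ \ (t\approx1.45)&>0.01\ \ (t\approx0.67)\\
\Theta=0.5&>0.007\ \ (t\approx1.14)&>0.02\ \ (t\approx0.57)
\end{array}
\]
Condition~\eqref{e:cond} then holds for every $z\le1/2$. Indeed, $h_z(t)\ge h_{1/2}(t)$ for $t\ge1/2$, and $Z_1(t)/t\le2Z_1(1/2)\le\eps$ for $t\le1/2$. Hence
\begin{equation}\label{e:mid}
I\ge(1-z-\Theta)v+(0.69+\Theta/2+\log z)\,\theta N\qquad(1/e\le z\le1/2).
\end{equation}

\smallskip\noindent
{\em Case 1: $\theta\le0.284$.} With $z=0.432$, inequality~\eqref{e:mid} gives $I\ge0.268v$, which grows linearly with $N$ by~\eqref{e:g}. With $z=\theta$, inequality~\eqref{e:basic} gives
\begin{equation}\label{e:tangent}
I-h_\theta\ge(1-\theta)\big(v-1-\sigma(N-1)\big)+2H^2,\qquad\text{where }\sigma=\frac{\theta\ell}{1-\theta}<\frac12 .
\end{equation}
For $N\le2$ this is positive, unless $N=1$ and $H=0$. In that case~\eqref{e:small} is positive.

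For $N\ge2$ we may assume $v\le h_\theta/0.268<3.8$. By~\eqref{e:Nv} and~\eqref{e:tangent}, it suffices to show that $\sigma(h_\theta/0.268+0.6)<1$. Now
\[
(1-h_\theta)/\sigma=(1-e^{-\ell})(1+\ell)/\ell\ge1 .
\]
If $\ell\ge3$, then $\sigma\le1-h_\theta<0.2$, which is enough. If $1.25\le\ell\le3$, then the ratio is at least $1.26$, since $1-0.26\ell-(1+\ell)e^{-\ell}$ is concave there and positive at both ends. This is also enough, because $(1-x)(x/0.268+0.6)<1.26$ for all $x$.

\smallskip\noindent
{\em Case 2: $0.284\le\theta\le0.5$.} Suppose that $\theta\in[\theta',\theta'']$ and $N\le2$. Insert $E\le\theta(N-1)/2$ into~\eqref{e:small}, and minimise over $H$. As $\theta\ell/h_\theta$ increases with $\theta$, we get
\[
\frac{I-h_\theta}{h_\theta}\ge\Phi(N):=\frac{N-1}2\Big(2-N-\frac{\theta''\log(1/\theta'')}{h(\theta'')}\Big)+\frac{N\sqrt{\theta'}}3-\frac{h(\theta')N^2}{32}.
\]
The function $\Phi$ is concave, and $\Phi(1)>0$. So $\Phi(N_1)>0$ settles all $N\le N_1$.

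For $N\ge N_1$ we use~\eqref{e:mid}, whose two coefficients are nonnegative and not both zero for the values of $z$ below. Let $\Psi(\theta)$ be its right side at $N=N_1$ and $v=(N_1+1)/2$, minus $h(\theta)$. Then $\Psi''\le N_1-1/\theta<0$, so $\Psi$ need only be checked at the ends of each interval. The following table, whose last three columns are lower bounds, completes this case.
\[
\begin{array}{cc|cc|ccc}
\theta'&\theta''&N_1&z&\Phi(N_1)&\Psi(\theta')&\Psi(\theta'')\\\hline
0.284&0.30&1.69&0.432&0.007&0.001&0.021\\
0.30&0.35&1.58&0.432&0.006&0.007&0.012\\
0.35&0.40&1.50&0.432&0.008&0.003&0.006\\
0.40&0.45&1.43&0.470&0.003&0.001&0.009\\
0.45&0.50&1.35&0.500&0.009&0.002&0.013
\end{array}
\]

\step{Step 5. The range $\theta\ge1/2$}
Put $\eta=1-\theta$. Here $\eta^2/2\le h_\theta\le0.62\eta^2$ and $\ell\le\eta/\sqrt\theta$.

\smallskip\noindent
{\em Case 1: $N\ge4/3$.} Take $\Theta=z=\theta$, $\mu=\eta/\theta\le1$, $\omega=0.8\eta$ and $\eps=0.24h_\theta/\theta$. Then $\eta^2/\eps\le2.778\,\theta(\theta+2)$. Since $Z_y(t)/t$ is nondecreasing, it suffices to check the first part of~\eqref{e:cond} for $1\le t\le e$, and the second for $t=\theta\alpha$ with $1\le\alpha\le2e$. Write
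\[
t-\theta+\lambda\omega=(t-1)+\tfrac{27}{23}\eta=(t-\theta)+\tfrac4{23}\eta .
\]
The Cauchy--Schwarz inequality and $h(t)\ge3(t-1)^2/(2t+4)$ give
\begin{align*}
\frac{\mu Z_0(t)}{\eps t+h(t)}&\le\frac\lambda{3.2}\Big(\frac{2(t+2)}{3\theta}+\frac{3.83(\theta+2)}t\Big),\\
\frac{\mu Z_1(t)}{\eps t+h_z(t)}&\le\frac{\lambda+1/\alpha}{3.2}\Big(\frac{2(\alpha+2)}3+\frac{0.43}\alpha\Big).
\end{align*}
The right sides are convex in each variable, and are less than $0.93$ at the ends of the ranges. So~\eqref{e:large} applies. It reads $I\ge0.76Nh_\theta$, which exceeds $h_\theta$.

\smallskip\noindent
{\em Case 2: $N\le4/3$.} We may assume $H\le0.6\eta$, since otherwise $I\ge2H^2\ge0.72\eta^2>h_\theta$. Put $A=\tau-\theta\le\theta/3$.

Let $\theta\le t\le\tau$, and put $b=2t-\tau>0$. If $u(y),u(y')>t$, then $a$ has mass at least $b$ on $(y+B)\cap(y'+B)$. By \eqref{e:mass} and~\eqref{e:overlap},
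\[
\|y-y'\|/2\le\min\big(1,\ (1-b)_++2H\sqrt b\,\big).
\]
The isodiametric inequality and $d\ge2$ give $|\{u>t\}|\le((1-b)_++2H\sqrt b)^2$.

We integrate this over $\theta\le t\le\min(\tau,1)$. With $x=\min(A,\eta)$ and $y=\max(A,\eta)$, the integral of $(1-b)^2$ is $xy(y+x^2/(3y))$. The last factor is at most $4/9$ if $y\le1/3$, and otherwise at most $\eta+(1-\eta)^2/(27\eta)\le0.52$. So these levels contribute at most
\[
\ell\big(\tfrac43\cdot0.52A\eta+16H^2\theta A\big)\le1.39\sqrt\theta\,h_\theta(N-1)+H^2
\]
to $\ell E$, where we used $\theta^2\ell\le1/(2e)$.

Levels $t>1$ occur only if $\tau>1$, and then $\theta>3/4$. By~\eqref{e:mass} we have $u\le(1+H)^2$, and $|\{u>1\}|\le(\tau-1+2H)^2\le1/9$. These levels thus add at most $0.24H$ to $E$.

In~\eqref{e:small}, the total coefficient of $-H$ is now at most $0.52\sqrt{h_\theta}$. Indeed, $h_\theta N/2\le0.27\sqrt{h_\theta}$ always, and $h_\theta N/2+0.24\ell\le0.52\sqrt{h_\theta}$ when $\theta\ge3/4$. As $H^2-0.52\sqrt{h_\theta}\,H\ge-0.07h_\theta$, we conclude that
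\[
\frac{I-h_\theta}{h_\theta}\ge\frac{N-1}3+\sqrt\theta\Big(\frac N3-1.39(N-1)\Big)-0.07\ge0.02 .
\]
This completes the proof of Lemma~\ref{l:cost}.\qed

\section{Building the packing}\label{s:build}

We need one more simple tool, to remove surplus degree.

\begin{lem}\label{l:factor}
Let $s\ge1$, and let $G$ be a graph in which every vertex has at most $s$ non-neighbours. If $f:V(G)\to\{0,\dots,s\}$ has an even sum exceeding $15s^2$, then $G$ has a subgraph with degrees $f$.
\end{lem}
\begin{proof}
Take a largest subgraph $F$ with degrees at most $f$, and suppose that some vertex is deficient. Say that a vertex \emph{blocks} itself, its non-neighbours and its $F$-neighbours. A deficient vertex blocks at most $2s$ vertices, and by maximality these include all deficient vertices. So the total deficiency is at most $2s^2$, and $F$ has more than $6s^2$ edges.

By parity there are deficient vertices $u,v$, with $u=v$ only if the deficiency there is at least $2$. At most $4s^2$ edges of $F$ meet a vertex blocked by $u$ or $v$. Replacing any other edge $xy$ by $ux,vy$ enlarges $F$, a contradiction.
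\end{proof}

We shall also apply this when the vertices are partitioned into cliques, indexed by a tree of maximum degree at most $2d$, with adjacent cliques completely joined. Suppose that $f$ has an even total, and has sum at least $20d(\max f)^2>0$ on each clique. Choose at most one edge for each edge of the tree, using distinct vertices with $f>0$, so that the remaining demand in every clique is even. Lemma~\ref{l:factor} in each clique then completes a subgraph with degrees $f$.

\medskip\noindent
{\bf Proof of Theorem~\ref{t:main}.}
Assume the a.a.s.\ conclusions of Section~\ref{s:aas}. Let $kn$ be even, and put $G=\sG(r_k)$. The $M$th power of a Hamilton cycle, for large $M$, can be cut into intervals forming an $(m,0)$-chain with $M/5\le m\le M/3$. We treat three ranges of $k$. The first fixes $a_0$, and the second fixes the constants $A$ and $\eta$ in the definition of late.

\ppart{Part 1. $k\le a_0\log n$.}
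Take the clusters of Lemmas~\ref{l:structure} and~\ref{l:clusters}. Since $r_k\ge(1-o(1))r_*$, the other vertices have an $(m,0)$-chain in $G$ with $m\ge c\log n$. Choose $a_0$ so small that $k\le m/1000$ and $r_k\le2r_*$. Then no block meets the neighbourhoods of two clusters.

\medskip\noindent
{\em Claim.} For each cluster $J$, the edges meeting $J$ contain $\lfloor k/2\rfloor$ linear forests in which all vertices of $J$ have degree $2$, and for odd $k$ a matching covering $J$. These are pairwise edge-disjoint, and each uses at most $2k$ vertices outside $J$.

\medskip
Put $j=|J|$. The claim is trivial for $j=1$. Otherwise there are three cases.

\smallskip\noindent
{\em Case 1: $j\le k/10$.} Give each forest, and the matching, its own colour. Properly colour the edges inside $J$ with at most $j$ forest colours. Each vertex of $J$ then has $k-j+1$ colours still to receive, counted with multiplicity, and has at least that many outside neighbours. Treat the vertices in turn, assigning these colours to $k-j+1$ outside edges so that no outside vertex receives a colour twice. Each edge is barred from at most $2j$ of the required colours, and each colour from at most $2j$ edges. So Hall's theorem provides the assignment. Every forest colour consists of paths with two or three edges.

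\smallskip\noindent
{\em Case 2: $k/10<j\le k$.} We use~\cite[Lemma~2]{PW}. It provides the forests and the matching for any clique of $j\le k$ vertices such that all have degree at least $k$, one has degree more than $k$, and any two together have at least $k-j+2$ neighbours outside the clique. These conditions hold, since by Lemma~\ref{l:clusters} at most one vertex of $J$ has degree $k$.

\smallskip\noindent
{\em Case 3: $j>k$.} We argue as in~\cite{PW}. By Lemma~\ref{l:clusters} and K\H onig's theorem, there is a matching of $k$ edges leaving $J$. The clique $J$ has $\lfloor j/2\rfloor\ge\lceil k/2\rceil$ edge-disjoint Hamilton paths with distinct ends. For even $j$, delete a vertex from a Hamilton decomposition of $K_{j+1}$. For odd $j$, use a Hamilton decomposition of $K_j$ with a matching that has one edge in each cycle~\cite[Lemma~7]{PW}, and delete that matching.

Relabel $J$ so that the $k$ matching edges extend $\lfloor k/2\rfloor$ of the paths at both ends. If $k$ is odd, the last edge extends one more path at one end, and alternate edges of this path cover $J$. This proves the claim.

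\medskip
For each $i\le k/2$ in turn, take the union of the $i$th forests of all clusters. For each $b<q$, add one or two unused edges between isolated vertices of $V_b$ and $V_{b+1}$, so that each block has an even number of ends. At most $k$ edges are ever used at a vertex. So Lemma~\ref{l:close} extends the forest to a Hamilton cycle by unused edges inside the blocks.

If $k$ is odd, remove the vertices covered by the matchings of the claim. An even number of vertices remain, and the same argument gives a cycle of unused edges through them. Its alternate edges complete the perfect matching.

\ppart{Part 2. $k$ is late.}
By~\eqref{e:power}, $G$ has an $(m,0)$-chain with $m\ge\beta k$, where $\beta$ does not depend on $A$ or $\eta$. Let $\gamma$ be given by Lemma~\ref{l:decomp}. For large $A$ and small $\eta$, the surplus $f(v)=\deg(v)-k$ is at most $\gamma m$ everywhere. Its sum is even.

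By Lemma~\ref{l:excess}, together with Lemma~\ref{l:factor} and the remark after it, $G$ has a subgraph with degrees $f$. (If $k=n-1$, then $f=0$.) Deleting this subgraph leaves a $k$-regular graph with an $(m,\gamma)$-chain, and Lemma~\ref{l:decomp} applies.

\ppart{Part 3. $k\ge a_0\log n$ and $k$ is not late.}
Take $\eps$ from Lemma~\ref{l:obstruction}, and put $r=r_k$. By \eqref{e:theta}, \eqref{e:power} and part~2 of Lemma~\ref{l:structure}, $G$ contains the $M$th power $P$ of a Hamilton cycle with $M=\lfloor\beta k\rfloor$, for some constant $0<\beta\le\eps/100$. Let $L$ be large in terms of $\beta$.

Put $G'=G-E(P)$. Define $f(v)=k-2M$ if $v$ has degree $k$ in $G$, and $f(v)=k+1-2M$ otherwise. Thus $\deg_{G'}\ge f$. We claim that $G'$ has a fractional $f$-factor, that is, edge weights in $[0,1]$ summing to $f(v)$ at each vertex $v$. By the standard criterion~\cite{An}, this holds unless
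\begin{equation}\label{e:tutte}
\sum_{x\in T}\big(f(x)-\deg_{G'-S}(x)\big)-\sum_{y\in S}f(y)>0
\end{equation}
for some disjoint sets $S,T$.

Suppose so. Choose $S,T$ maximising the left side, and subject to this with $|S|+|T|$ least. Then $\deg_{G'-S}(x)<f(x)$ for $x\in T$. So $t(x)\le k+1$, and $x$ has a neighbour in $S$. Each $y\in S$ has more than $f(y)$ neighbours in $T$. Hence every point of $T$ has at least $k-2M$ points of $T$ within distance $2r$. Also~\eqref{e:tutte} gives $|S|\le2|T|$, and
\[
\sum_y\min(k,t(y))\le k|S|+\sum_{x\in T}\big(\deg_{G'-S}(x)+2M+1\big)\le(1+\eps/2)k|T| .
\]

If $Lr\ge\diam\Omega$, this already contradicts Lemma~\ref{l:obstruction}. Otherwise, take a grid of boxes of diameter between $Lr/2$ and $Lr$. By averaging over translations, we may assume that only $O(|T|/L)$ points of $T$ are within $4r$ of the walls. Discard the boxes containing no other points of $T$. In each remaining box, keep the points of $T$ farther than $r$ from the walls. The resulting pieces each have at least $k-2M$ points, have disjoint neighbourhoods, and together contain $(1-O(1/L))|T|$ points. One of them is therefore an $\eps$-obstruction of diameter at most $Lr$. This contradiction proves the claim.

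In an extreme fractional $f$-factor, the edges of non-integral weight have weight $1/2$ and form vertex-disjoint odd cycles. Round them alternately, so that one vertex on each cycle gains $1$, and restore $P$. We obtain a spanning subgraph of $G$ containing $P$, with all degrees in $\{k,k+1,k+2\}$. Its degree is $k$ only at vertices of degree $k$ in $G$.

Cut $P$ into an $(m,0)$-chain. By part~2 of Lemma~\ref{l:obstruction}, each block has at least $m-k/L\ge80d$ vertices with positive surplus. The total surplus is even. By the remark after Lemma~\ref{l:factor}, we can delete at most two edges at each vertex so as to leave a $k$-regular graph. This graph has an $(m,2/m)$-chain, and Lemma~\ref{l:decomp} decomposes it as required.\qed

\end{document}
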